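# Relative morsification from ordinary 2-jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fernández de Bobadilla's Relative Morsification Theorem for an arbitrary ideal $(g_1,\dots,g_r)$, including the construction of a stratification for which it holds. The construction takes place in the ordinary jet manifold $J^2(U,\mathbb C^r)$. Topological types are controlled by the single function $\sum v_ig_i(x)$, and extended codimensions by a single coherent sheaf on $J^1(U,\mathbb C^r)$.

## 1. Introduction

An isolated critical point splits into Morse points under a generic perturbation. For non-isolated singularities one perturbs inside a fixed ideal. Siersma [Si], Pellikaan [Pe], de Jong [dJ], Zaharia [Za] and Némethi [Ne] developed this method for particular classes of ideals. Fernández de Bobadilla proved the general theorem [FB, Theorem 8.6]. Later work treats special ideals [Sv] or other conditions on deformations [Ho]. I know of no other proof of the general theorem.

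The proof in [FB] occupies Sections 1 and 3–8. Most of it constructs a Whitney stratification of the space of all germs in the ideal, such that topological type and extended codimension are constant on the strata of codimension at most $n$. That construction uses:

- a theory of infinite-dimensional analytic sets and their irreducible components, based on a uniform Artin–Rees theorem;
- the analyticity of all the loci of extended codimension at least $m$;
- an adaptation of the companion paper [FB2] on topological finite determinacy;
- an extension of Whitney's theory to these infinite-dimensional sets.

**What is new.** Theorem A constructs such a stratification without any of these ingredients. It also shows that 2-jets of the coefficients suffice for every ideal. Theorem B proves all the conclusions of [FB, Theorem 8.6] for *every* stratification with these properties, so it applies both to ours and to the one in [FB]. No result of [FB] or [FB2] is used in either proof. Neither is an unfolding theorem or Artin approximation.

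Jets of coefficients are already used as charts in [FB], and the outline of Section 6 (versality, transversality, isotopy) follows that paper. The function $\sum v_ig_i$ is familiar from the Cayley trick. Regarding a singularity as a section of a fixed one is Damon's point of view [Da].

## 2. Statements

### Germs and families

Let $U\subset\mathbb C^n$ be an open neighbourhood of $0$. Let $\mathcal I$ be the ideal sheaf generated by a column $g=(g_1,\dots,g_r)^T$ of holomorphic functions on $U$. Let $\Theta$ be the coherent sheaf of vector fields $\xi$ with $\xi\mathcal I\subset\mathcal I$. Put
$$\mathcal J=\coprod_{x\in U}\mathcal I_x,\qquad c(h)=\dim_{\mathbb C}\mathcal I_x/\Theta_xh\quad(h\in\mathcal I_x).$$
The number $c(h)$ is the *extended codimension*. The *topological type* of $h$ is its class under germs of homeomorphisms of source and target. A *lift* of $h$ is a holomorphic row vector $a$ with $h=ag$. We write $J^k=J^k(U,\mathbb C^r)$.

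A *family* is a holomorphic function $H(x,t)$ such that each $H_t$ is a section of $\mathcal I$. The germ of $H_t$ at $x$ is written $H_{t,x}$. An *unfolding* of $h\in\mathcal I_x$ is a germ of a family at $(x,0)$ with $H_0=h$. Give $\mathcal J$ any topology for which all the maps $(x,t)\mapsto H_{t,x}$ are continuous, for example the finest one, or that of [FB].

A *motion* is a holomorphic family of open embeddings $\phi_t:W\to U$, with $W\subset U$ open and $t$ in a ball, such that
$$\phi_0=\mathrm{id},\qquad g\circ\phi_t=M_t\,g,\qquad M_0=1,$$
for invertible matrices $M_t(x)$ holomorphic in $(x,t)$.

An unfolding $F(x,s)$ of $f\in\mathcal I_0$ is *versal* if every unfolding of $f$ has the form $F(\phi_t(x),\lambda(t))$, with $\phi_t$ a motion, $\lambda$ holomorphic and $\lambda(0)=0$. Applying this to $f+tu$ with $u\in\mathcal I_0$, and differentiating, gives
$$\mathcal I_0=\Theta_0f+\sum_i\mathbb C\,\partial_{s_i}F|_{s=0}.\tag{V}$$

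A germ $h\in\mathcal I_x$ with $c(h)<\infty$ is *codimensionally irreducible* if no unfolding $H$ of $h$ has points $(y,t)$ arbitrarily close to $(x,0)$ with $0<c(H_{t,y})<c(h)$. The inequality "$0<$" is implicit in [FB, Definition 8.5]: without it even Morse points would be excluded.

### Admissible stratifications

A subset of a complex manifold is *constructible* if it is locally a finite Boolean combination of closed analytic sets. Our Whitney stratifications of complex manifolds are locally finite, with strata that are constructible complex submanifolds of pure dimension.

Let $\mathcal X$ be a partition of $\mathcal J$ into *strata* $X$, each with an assigned integer $\operatorname{codim}X$. A stratum is *thick* if $\operatorname{codim}X\le n$. We call $\mathcal X$ **admissible** if it has the following properties.

- **(A1) Whitney regularity.** For every germ $a$ at $x$ there is a *chart*: a neighbourhood $\Omega$ of $j^ka(x)$ in some $J^k$, with a finite Whitney stratification $\{X_\Omega\}$. Each nonempty $X_\Omega$ has codimension $\operatorname{codim}X$, and whenever $j^kb(y)\in\Omega$,
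$$(bg)_y\in X\iff j^kb(y)\in X_\Omega.$$
- **(A2) Invariance.** For every motion, the germs $h$ and $h\circ\phi_t^{-1}$ lie in the same stratum.
- **(A3) Constancy.** On each thick stratum, $c$ and the topological type are constant.

A germ $h=ag$ at $x$ is *transversal* to $\mathcal X$ if $j^ka$ is transversal at $x$ to the stratification of a chart. This is independent of choices. Indeed, charts can be pulled back to a common $k$. Two lifts differ by a row $b$ with $bg=0$, and translation by $j^kb$ is a local biholomorphism of $J^k$ that does not change the germs represented.

**Theorem A.** *For every $\mathcal I$ there is a Whitney stratification $\mathcal S^2$ of $J^2$ such that the stratum of $j^2a(x)$ depends only on the germ $(ag)_x$, and the resulting partition of $\mathcal J$ is admissible.*

Now fix an admissible $\mathcal X$ and $f\in\mathcal I_0$ with $c(f)<\infty$. A stratum is *unavoidable* by $f$ if it is thick and its closure contains $f$. A radius $\epsilon$ is *good* if $f$ is a section of $\mathcal I$ on the open ball $B_{2\epsilon}\subset U$ and:

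1. every stratum met by $f$ on $B_{2\epsilon}$ has the germ of $f$ at $0$ in its closure;
2. $c(f_x)=0$ for $0<|x|<2\epsilon$;
3. the sphere $\partial B_\epsilon$ is transversal to the sets $\{x:f_x\in X\}$.

These sets are manifolds away from $0$ by Lemma 4. All sufficiently small radii are good, by (A1), Lemma 2 and the curve selection lemma.

**Theorem B (Relative Morsification).** *Let $\mathcal X$ be admissible, let $c(f)<\infty$, and let $\epsilon$ be a good radius. Let the family $F:B_{2\epsilon}\times V\to\mathbb C$ represent a versal unfolding of $f$. Put $B=B_{3\epsilon/2}$. If $V$ is a sufficiently small ball, then*
$$\Delta=\{s\in V: F_s\text{ is not transversal to }\mathcal X\text{ on }B\}$$
*is a proper closed analytic subset of $V$. Assertions (1)–(4) below hold for all $s\in V\setminus\Delta$, and (5) holds.*

1. *On $B$, the function $F_s$ meets only finitely many strata, all unavoidable by $f$.*
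2. *The homeomorphism type of the tuple $\big(\overline B_\epsilon,\ (\{x\in\overline B_\epsilon:F_{s,x}\in X\})_{X\in\mathcal X}\big)$ depends neither on $s$ nor on $F$. These tuples form a locally trivial fibration over $V\setminus\Delta$.*
3. *Every germ $F_{s,x}$ with $x\in B$ is codimensionally irreducible.*
4. *The number of points of $\overline B_\epsilon$ where $F_s$ has a given extended codimension depends neither on $s$ nor on $F$. The points of positive extended codimension outside $V(\mathcal I)$ are $A_1$-singularities. The extended codimension is $0$ along $\partial B_\epsilon$.*
5. *Among versal unfoldings with $\dim V=c(f)$, the analytic type of the germ $(V,\Delta,0)$ is independent of $F$.*

*Let $\mathcal B$ be any partition of $\mathcal J$ such that each thick stratum lies in one piece. Then every piece met by $F_s$ on $B$ contains an unavoidable stratum, and (2) holds for $\mathcal B$.*

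Properties (A1)–(A3) are those with which the "$n$-canonical Whitney stratification" is introduced in [FB, 6.2, 8.1, 8.2]. By its definition, each thick stratum lies in one piece of the "topological partition". Taking these two partitions as $\mathcal X$ and $\mathcal B$ gives exactly [FB, Theorem 8.6], with $\eta=\epsilon/2$. The stratification of Theorem A need not equal that one. Section 7 shows how the topological partition and an associated Whitney stratification can also be built inside $J^2$.

## 3. Standard tools

We use basic facts on coherent sheaves and dimension, and the theorems of Krull, Sard and Remmert. We also use the following finite-dimensional stratification theory.

**(S1) Canonical stratification** ([Wh], [Te, Ch. VI]). Take a locally finite partition of a complex manifold $M$ into constructible pieces. Put $M_0=M$. Obtain $M_{d+1}$ from $M_d$ by removing the points near which $M_d$ is a manifold of codimension $d$, lies in one piece, and has every $M_e\setminus M_{e+1}$ with $e<d$ Whitney regular over it.

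Then $M_d$ is closed analytic of codimension at least $d$. The connected components of the sets $M_d\setminus M_{d+1}$ form a Whitney stratification satisfying the frontier condition. We call it the *canonical refinement*. The filtration $(M_d)$ is defined by local conditions, so local biholomorphisms preserving the pieces preserve it.

**(S2) Transversality** ([GWPL, Ch. I], [Ma]). Fix a Whitney stratification of $M$.

- A stratum whose closure meets another stratum has larger dimension.
- The pullback by a transversal map is a Whitney stratification.
- Suppose $\Psi:W\times T\to M$ is transversal to a submanifold $S$. Then $\Psi(\cdot,t)$ is transversal to $S$ at a point $(x,t)\in\Psi^{-1}S$ exactly when $\Psi^{-1}S\to T$ is a submersion there.
- For a holomorphic family of linear maps $\mathbb C^n\to T_{\psi(z)}M$, the set of $z$ where the map is not transversal to the stratum through $\psi(z)$ is closed analytic.

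For the last fact, the set is closed by Whitney's condition (a). It is constructible because over a stratum $S$ it is given by a rank condition on the differentials of generators of the ideal of $\overline S$.

**(S3) Thom's first isotopy lemma** ([Ma], [GWPL, Ch. II]). A proper smooth map from a Whitney stratified set to a manifold, submersive on every stratum, is a locally trivial fibration preserving strata. Without properness, the same product structure exists near any point at which the map is submersive on the stratum.

**(S4) Triviality of functions.** Let $H(y,t)$ be holomorphic near $0\times T\subset\mathbb C^n\times T$, with $T$ a connected complex manifold. Suppose $0\times T$ lies in one stratum of a Whitney stratification of $H^{-1}(0)$. Then the germs $H_{t,0}$ all have the same topological type.

This is the usual consequence of Thom's second isotopy lemma [Ma, §11] and the theorem that a Whitney stratification of $H^{-1}(0)$ satisfies Thom's condition $a_H$ ([Pa], [BMM]). To derive it, make $0\times T$ a stratum and fix $t_0$. Choose a small sphere $\partial B_\delta$ transversal to the strata in the slice $t=t_0$. Condition $a_H$ makes $(H,t)$ a proper Thom map on $\{|y|\le\delta,\ |H|<\gamma\}$, for small $\gamma$ and $t$ near $t_0$. The second isotopy lemma trivialises this map over $t$.

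## 4. Two preliminary lemmas

**Lemma 1.** *Let $H(y,t)$ be holomorphic near $(x,0)$, with $H_{t,x}\in\mathcal I_x$ for all small $t$. Then $H=A(y,t)g(y)$ near $(x,0)$, with $A$ holomorphic.*

*Proof.* Membership in $\mathcal I_x+\mathfrak m_x^k$ is given by linear equations on finitely many Taylor coefficients. It is therefore inherited by every $t$-derivative of $H$ at $t=0$. By Krull's intersection theorem these derivatives lie in $\mathcal I_x$. So $H\in(g)+(t)^k$ for all $k$, and Krull's theorem gives $H\in(g)$. ∎

Thus families have local lifts. Also, a holomorphic family of $\mathcal I$-preserving biholomorphisms through the identity is locally a motion: apply the lemma to $g\circ\phi_t$ and replace $M_t$ by $M_t-M_0+1$. So our unfoldings and versality agree with those of [FB]. The local flow of $\xi\in\Theta$ is a motion too: write $\xi g=Lg$ and solve $\dot M_t=(L\circ\phi_t)M_t$ with $M_0=1$.

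Write $(x,v)$ for the coordinates on $J^0$, and $(x,v,p_1,\dots,p_n)$ for those on $J^1$. Define
$$G(x,v)=v\,g(x),\qquad \xi^\sharp=v\,\xi(g)+\sum_i\xi_i(x)\,p_i\,g(x)\quad\Big(\xi=\sum\xi_i\partial_i\in\Theta\Big).$$
For $h=ag$ we have
$$h=G\circ j^0a,\qquad \xi h=\xi^\sharp\circ j^1a.\tag{$*$}$$
Each $\xi^\sharp$ lies in $\mathcal I\mathcal O_{J^1}$, and $\xi\mapsto\xi^\sharp$ is $\mathcal O_U$-linear. Hence
$$\mathcal N=\mathcal I\mathcal O_{J^1}\big/(\xi^\sharp:\xi\in\Theta)$$
is a coherent sheaf on $J^1$. Let $\Sigma$ be its support.

**Lemma 2.** *For $h=ag$ we have $(j^1a)^*\mathcal N\cong\mathcal I/\Theta h$. Consequently:*

- *$c(h_x)>0$ if and only if $j^1a(x)\in\Sigma$;*
- *$c(h_x)=\infty$ if and only if $(j^1a)^{-1}\Sigma$ has positive dimension at $x$;*
- *in a family, $c(H_{t,x})=0$ and $c(H_{t,x})<\infty$ are open conditions on $(x,t)$.*

*Proof.* Put $u=(v-a,\ p_1-\partial_1a,\dots,p_n-\partial_na)$. Then $(x,u)$ are coordinates on $J^1$, and $u=0$ is the image of $j^1a$.

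Restriction to $u=0$ identifies $\mathcal I\mathcal O_{J^1}/(u)\mathcal I\mathcal O_{J^1}$ with $\mathcal I$. Indeed, if $w(x,u)g$ restricts to zero, it equals $(w(x,u)-w(x,0))g$. By $(*)$, the function $\xi^\sharp$ restricts to $\xi h$. This proves the isomorphism.

The three consequences follow from Nakayama's lemma, the Nullstellensatz and semicontinuity of fibre dimension. ∎

Let $\mathcal P$ be the reduced ideal of $\Sigma$. The sum
$$\operatorname{gr}\mathcal N=\bigoplus_{j\ge0}\mathcal P^j\mathcal N/\mathcal P^{j+1}\mathcal N$$
is locally finite by the Nullstellensatz, so it is a coherent $\mathcal O_\Sigma$-module. Let $m(q)$ be the dimension of its fibre at $q\in J^1$. The level sets of $m$ form a locally finite constructible partition, and $\Sigma=\{m>0\}$.

## 5. Proof of Theorem A

### The construction

Apply (S1) three times.

- $\mathcal S^0$ is the canonical refinement of the partition of $J^0$ into $\{G=0\}$ and $\{G\ne0\}$.
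- $\mathcal S^1$ is the canonical refinement of the partition of $J^1$ by the underlying stratum of $\mathcal S^0$ and the value of $m$.
- $\mathcal S^2$ is the canonical refinement of the partition of $J^2$ by the underlying stratum of $\mathcal S^1$ and membership in
$$R=\{j^2a(x): j^1a\text{ is not transversal to }\mathcal S^1\text{ at }x\}.$$

The set $R$ is analytic by (S2).

### Independence of the lift, and invariance

Over an open subset of $U$, consider the two kinds of maps
$$\Phi_t(x,v)=(x,\ v+tb(x))\qquad\text{and}\qquad\Phi_t(x,v)=(\phi_t(x),\ vM_t(x)^{-1}).$$
In the first, $bg=0$ and $t\in\mathbb C$. In the second, $\phi_t$ is a motion.

Both preserve $G$. They carry the graph of a lift of $h$ to the graph of a lift of $h$, respectively of $h\circ\phi_t^{-1}$. So they act on every $J^k$. On $J^1$ they preserve $\mathcal I\mathcal O_{J^1}$, and by $(*)$ they carry $\xi^\sharp$ to $\xi^\sharp$, respectively to $(\phi_{t*}\xi)^\sharp$. Hence they preserve $\mathcal N$ and $m$.

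For $k=0,1,2$ in turn, $\Phi_t$ therefore preserves the pieces used to define $\mathcal S^k$, and hence the canonical filtration. Since $\Phi_0=\mathrm{id}$ and $t$ ranges over a connected set, it preserves each stratum of $\mathcal S^k$.

The first kind of map, with $t=1$, shows that the stratum of $j^2a(x)$ depends only on $(ag)_x$. We obtain a partition of $\mathcal J$ satisfying (A1) with $k=2$. The second kind gives (A2).

### Thick strata avoid $R$

The next lemma is a two-point dimension count. Related questions are studied in [BM].

**Lemma 3.** *Let $S\subset J^k$ be a nonempty complex submanifold of codimension $d\le n$. Then some $j^ka$ meets $S$ transversally at some point.*

*Proof.* Let $P$ be the space of polynomial maps $\mathbb C^n\to\mathbb C^r$ of degree at most $2k+1$. Their $k$-jets at two distinct points can be prescribed independently. To see this, multiply polynomials of degree at most $k$ by $\ell^{k+1}$, where $\ell$ is affine and vanishes at exactly one of the two points. Hence
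$$Y=\{(x,a)\in U\times P:j^ka(x)\in S\},$$
$$Y'=\{(x,x',a):x\ne x',\ (x,a)\in Y,\ (x',a)\in Y\}$$
are preimages under submersions. They are manifolds of dimensions $\dim P+(n-d)$ and $\dim P+2(n-d)$, the second possibly empty.

Choose a nonempty open $Y_0\subset Y$ on which the projection to $P$ has constant rank, with fibres of dimension $e$. If $e>0$, the complement of the diagonal in $Y_0\times_PY_0$ has dimension $\dim Y+e$ and lies in $Y'$. Thus $e\le n-d$. This inequality also holds if $e=0$.

So $Y_0\to P$ has rank $\dim Y-e\ge\dim P$ and is a submersion. Now apply (S2). ∎

Let $S^2$ be a stratum of $\mathcal S^2$ of codimension at most $n$, lying over strata $S^1$ and $S^0$. By Lemma 3, some $j^2a$ meets $S^2$ transversally. At that point $j^1a$ is transversal to $S^1$, so $S^2\not\subset R$. Since $R$ is a union of strata, $S^2\cap R=\emptyset$. Therefore:

> $(\dagger)$ Whenever $j^2a(x)\in S^2$, the map $j^1a$ is transversal to $S^1$ at $x$, and hence $j^0a$ is transversal to $S^0$ at $x$.

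It remains to prove (A3) for the germs $h=(ag)_x$ with $j^2a(x)\in S^2$.

### The extended codimension is constant

*Case 1: $S^1$ is disjoint from $\Sigma$.* Then $c(h)=0$ by Lemma 2.

*Case 2: $S^1\subset\overline{S'}$ for a stratum $S'\subset\Sigma$ of codimension less than $n$*, possibly $S'=S^1$. Then $(j^1a)^{-1}\overline{S'}$ has dimension at least $n-\operatorname{codim}S'>0$ at $x$. So $c(h)=\infty$.

*Case 3: neither holds.* By $(\dagger)$, $S^1$ has codimension exactly $n$. By the frontier condition and (S2), $\Sigma$ coincides with $S^1$ near $q=j^1a(x)$. The sheaf $\operatorname{gr}\mathcal N$ has constant fibre dimension $m=m(S^1)$ on this manifold. It is therefore locally free there, and so is each of its summands.

Take $u$ as in Lemma 2. By $(\dagger)$, $u$ is a coordinate system on $\Sigma$ at $q$. Thus $\mathcal N_q$ has a finite filtration whose quotients are free $\mathbb C\{u\}$-modules of total rank $m$. Hence $\mathcal N_q$ is itself free of rank $m$ over $\mathbb C\{u\}$, and
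$$c(h)=\dim\mathcal N_q/(u)\mathcal N_q=m.$$

In every case $c(h)$ depends only on $S^1$.

### The topological type is constant

*Suppose $G\neq0$ on $S^0$.* Then $g(x)\ne0$, so $\mathcal I_x=\mathcal O_x$ and $c(h)$ is the Milnor number. The functions $\partial_i^\sharp=v\,\partial_ig+p_ig$ have independent differentials. Hence, over $\{g\neq0\}$, the sheaf $\mathcal N$ is the structure sheaf of a manifold of codimension $n$. Case 2 cannot occur, and $m\le1$. So the germs $h$ are either all regular or all Morse.

*Suppose $G=0$ on $S^0$.* Let $(x_t,a_t)$ vary holomorphically over a connected manifold $T$, with $j^2a_t(x_t)\in S^2$. Put
$$\Psi(y,t)=j^0a_t(x_t+y),\qquad H=G\circ\Psi,$$
so that $H_t(y)=(a_tg)(x_t+y)$.

By $(\dagger)$, $\Psi$ is transversal to $\mathcal S^0$ near $0\times T$. The pullback of $\mathcal S^0$ Whitney stratifies $H^{-1}(0)$, and $0\times T$ lies in the stratum $\Psi^{-1}S^0$. By (S4), the topological type of $(a_tg)_{x_t}$ is independent of $t$.

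Apply this first to $a_t=a+t(a'-a)$, where $a$ and $a'$ have the same 2-jet at $x$. It shows that the type depends only on the 2-jet. Then apply it with $T=S^2$, taking for $a_t$ the polynomial of degree at most 2 with jet $t$. It shows that the type is constant on $S^2$.

This proves (A3) and Theorem A. ∎

## 6. Proof of Theorem B

Let $\mathcal X$ be any admissible partition.

**Lemma 4.** *Let $H=Ag$ be an unfolding of $h\in\mathcal I_x$ with $\mathcal I_x=\Theta_xh+\sum\mathbb C\,\partial_{s_i}H|_{s=0}$. Then $(y,s)\mapsto j^kA_s(y)$ is transversal at $(x,0)$ to the stratification of a chart. In particular, if $c(h)=0$ then $h$ is transversal to $\mathcal X$.*

*Proof.* Put $a=A_0$ and $q=j^ka(x)$, and let $X$ be the stratum of $h$. Let $E\subset T_qJ^k$ be the sum of $T_qX_\Omega$ and the image of the differential. The image of $d_x(j^ka)$ is complementary to the vertical space of $J^k\to U$. So it suffices to show that $E$ contains every vertical vector $j^kw(x)$, where $w\in\mathcal O_x^r$.

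Write $wg=\xi h+\sum\lambda_i\partial_{s_i}H|_{s=0}$ with $\xi\in\Theta_x$. Let $\phi_t$ be the flow of $\xi$. Then $a_t=(a\circ\phi_t)M_t$ is a lift of $h\circ\phi_t$, so $\dot a=\partial_ta_t|_{t=0}$ is a lift of $\xi h$. Hence
$$b=w-\dot a-\sum\lambda_i\partial_{s_i}A|_{s=0}$$
satisfies $bg=0$.

By (A2), the curve $t\mapsto j^k(a_t+tb)(\phi_t^{-1}x)$ lies in $X_\Omega$. Modulo the image of $d_x(j^ka)$, its initial velocity is the vertical vector $j^k(\dot a+b)(x)$. So this vector lies in $E$. The vectors $j^k(\partial_{s_i}A|_{s=0})(x)$ also lie in $E$. Therefore $j^kw(x)\in E$. ∎

### The discriminant

By Lemma 4, $f$ is transversal to $\mathcal X$ for $0<|x|<2\epsilon$. By (V) and the same lemma, the jet map of a lift of $F$ is transversal at $(0,0)$. Thus the jet maps of local lifts of $F$ are transversal along the compact set $\overline B\times0$, and hence near it. After shrinking $V$, the sets
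$$Y_X=\{(x,s):F_{s,x}\in X\}$$
form a finite Whitney stratification of a neighbourhood of $\overline B\times V$.

Let $\pi(x,s)=s$. Let $K$ be the set of $(x,s)$ in this neighbourhood such that $F_{s,x}$ is not transversal to $\mathcal X$. By (S2), $K$ is closed analytic and is the union of the critical sets of the maps $\pi|Y_X$.

The set $K$ meets $\overline B\times0$ at most in $(0,0)$. Shrink $V$ so that $K\cap(\overline B\times V)\subset B_{\epsilon/2}\times V$, and replace $K$ by this intersection. Then $\pi|K$ is proper. So $\Delta=\pi(K)$ is analytic by Remmert's theorem, and it has measure zero by Sard's theorem.

By Lemma 2 we may also assume that $c(F_{s,x})$ is finite on $\overline B\times V$ and zero on $\partial B_\epsilon\times V$.

### Assertion (1)

A transversal germ lies in a thick stratum, because its source has dimension $n$.

Shrink $V$ so that every $Y_X$ meeting $\overline B\times V$ has a point $(x,0)$ with $x\in\overline B$ in its closure. If $x=0$, then $f\in\overline X$ by continuity. If $x\ne0$, then $(x,0)\notin K$, and the local product structure in (S3) shows that $Y_X$ meets $B_{2\epsilon}\times0$. Since $\epsilon$ is good, again $f\in\overline X$.

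### Assertion (2)

Since $\epsilon$ is good, the map $(|x|^2,s)$ is submersive on the strata at all points of $\partial B_\epsilon\times0$. By Whitney's condition (a) and compactness, this holds along $\partial B_\epsilon\times V$ for small $V$.

The intersections of the $Y_X$ with $B_\epsilon\times V$ and $\partial B_\epsilon\times V$ therefore Whitney stratify $\overline B_\epsilon\times V$. Over the connected manifold $V\setminus\Delta$, the proper map $\pi$ is submersive on all these strata. Now (S3) gives the fibration, and hence independence of $s$.

Let $F'(x,s')$ be another versal unfolding. As in [FB], put
$$F''(x,s,s')=F(x,s)+F'(x,s')-f(x).$$
This family satisfies (V), which is all we have used of versality. For small $s\notin\Delta$ and $s'\notin\Delta'$, its members $F''_{(s,0)}=F_s$ and $F''_{(0,s')}=F'_{s'}$ are transversal on $B$. So both parameters lie outside its discriminant, and the two tuples are homeomorphic.

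The assertions about $\mathcal B$ follow from (1) and (2) by taking unions of thick strata.

### Assertion (3)

Let $h=F_{s,x}$ with $s\notin\Delta$, and let $H$ be an unfolding of $h$. There is nothing to prove if $c(h)=0$. Suppose $c(h)>0$, and let $X$ be the stratum of $h$.

A transversal germ with $0<c<\infty$ lies in a stratum of codimension exactly $n$. Indeed, the preimage of its stratum is a manifold of that codimension, on which $c>0$ by (A3). By Lemma 2 this manifold has dimension zero.

For $(y,t)$ near $(x,0)$, the germ $H_{t,y}$ is transversal by (S2), and has finite $c$ by Lemma 2. It lies either in $X$ or, by (S2), in a stratum of codimension less than $\operatorname{codim}X=n$. In the first case $c(H_{t,y})=c(h)$. In the second case $c(H_{t,y})=0$, by the previous paragraph. This proves (3).

We also record that, by transversality and the implicit function theorem, for each small $t$ there is a point $y(t)$ near $x$ with $H_{t,y(t)}\in X$.

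### Assertion (4)

The independence of the numbers follows from (2) and (A3). The statement on $\partial B_\epsilon$ was arranged above.

Let $h=F_{s,x}$ with $x\notin V(\mathcal I)$ and $c(h)>0$. Near $x$, the invariant $c$ is the Milnor number, and $H_t(y)=h(y)-\sum t_iy_i$ is an unfolding of $h$. By the last observation, every $H_t$ with $t$ small has a critical point of Milnor number $c(h)$.

By Sard's theorem we can choose $t$ to be a regular value of $(\partial_1h,\dots,\partial_nh)$. That critical point is then nondegenerate, so $c(h)=1$.

### Assertion (5)

Let $F$ and $F'$ be versal with $c(f)$ parameters. Write $F'(x,s')=F(\phi_{s'}(x),\lambda(s'))$. Differentiating at $s'=0$ gives
$$\partial_{s'_i}F'|_{s'=0}\equiv\sum_j\frac{\partial\lambda_j}{\partial s'_i}(0)\,\partial_{s_j}F|_{s=0}\pmod{\Theta_0f}.$$
By (V), both sets of derivatives are bases of $\mathcal I_0/\Theta_0f$. Hence $\lambda$ is a local biholomorphism.

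By (A2), the local biholomorphism $(x,s')\mapsto(\phi_{s'}(x),\lambda(s'))$ carries each $Y'_X$ to $Y_X$. It covers $\lambda$, so it carries the germ of $K'$ at $(0,0)$ to that of $K$.

Finally, $\pi|K$ is proper and its fibre over $0$ is contained in $\{(0,0)\}$. So the germ of $\Delta$ is the image of the germ of $K$, and likewise for $\Delta'$. Thus $\lambda$ maps $(V',\Delta',0)$ isomorphically onto $(V,\Delta,0)$. ∎

## 7. Complements

**The topological partition.** Let $D\subset J^2$ be the union of the strata of codimension greater than $n$. It is closed analytic. By Theorem A, topological type defines a function $\tau$ on $A_0=J^2\setminus D$ that is constant on strata.

Let $A_{i+1}$ be the set of points where $\tau|A_i$ is not locally constant. By the frontier condition, $A_i$ is a union of strata, closed in $A_0$ and of codimension at least $i$. Split each $A_i\setminus A_{i+1}$ according to $\tau$, and add $D$ as a last piece. This carries out, up to codimension $n$, the partition by successive topological discriminants of [FB, §5]. It is a valid choice of $\mathcal B$.

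One may also split the pieces other than $D$ according to $c$ and apply (S1), in the manner of [FB, §8]. The invariance argument of Section 5 shows that the result is again admissible.

**Independence of generators.** Adding a generator $\beta g$, for a holomorphic row $\beta$, gives the bundle surjection $(x,v,w)\mapsto(x,v+w\beta(x))$. This map and its prolongations pull back $G$, $\mathcal N$, $R$ and the three canonical stratifications to their new counterparts. So the partition of $\mathcal J$ in Theorem A is unchanged. If $U$ is Stein, for example a ball, any two finite generating systems can be compared through their union in this way.

**Primitive ideals.** A variant mentioned in [FB] requires vector fields and motions also to preserve a second coherent ideal $\mathcal I'\supset\mathcal I$. Both proofs apply to it unchanged.

**The generic singularities.** By $(\dagger)$, a germ in a thick stratum of Theorem A that vanishes at its base point is a transversal section of the one function $G$. For example, if $\mathcal I=(y_1,\dots,y_k)^2$, then $G=\sum_{i\le j}v_{ij}y_iy_j$ is the universal quadratic form. Its transversal sections along the rank strata in $\{y=0\}$ are Pellikaan's $D$-singularities [Pe].
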